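\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Wi}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{result*}{Result}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{The exact order of the Wasserstein distance\\ between marginals of Lévy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constants depending only on $p$, the Wasserstein distance of order $p\ge1$ between the marginal of any real Lévy process and any Gaussian law. The estimate has no additive remainder, and one of its terms records the arithmetic of the jumps. For two Lévy processes with bounded jumps we prove two-sided bounds in terms of their cumulants, and an asymptotically exact formula when both have a Gaussian component. The Toscani-Fourier distance is shown not to give the right order in general.
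\end{abstract}

\section{Introduction}

The law of a Lévy process at time $t$ is determined by its characteristics $(b,\sigma^2,\nu)$, but it is hard to read from two triplets how far apart the two laws are. Mariucci and Reiß \cite{MR} studied this question for the Wasserstein distances $\Wi_p$. Their starting point is the following estimate.

\begin{theorem}[\cite{MR}]\label{th:MR}
Let $X$ be a centred pure jump Lévy process whose jumps are bounded by $\eps$, and let $s^2$ be the variance of $X_t$. For $p\in[1,2]$,
\[\Wi_p\big(X_t,\No(0,s^2)\big)\le C_p\min(s,\eps).\]
\end{theorem}

Their main Wasserstein bound for two processes adds up two such errors, a distance between Gaussian laws, and the distance between the sums of the jumps larger than $\eps$. The error $\min(s,\eps)$ is attained by some Lévy measures. For others it is far too large, and it does not decrease when the two triplets approach each other. Our aim is to find the order of the distance for each given pair of triplets.

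Theorem \ref{th:MR} comes from Rio's bound in the central limit theorem \cite{Rio09}. That bound was extended to all $p$ by Bobkov \cite{Bob}, and to $\R^d$ by Bonis \cite{Bon20} and by Fang, Su, Wang and Wang \cite{FSWW}; see also \cite{Zai} for exponential costs. These are upper bounds in terms of moments. For sums of i.i.d.\ variables with a fixed law, Rio \cite{Rio11} computed the limit of $\sqrt n\,\Wi_p$, which consists of a skewness term and a lattice term, and \cite{Bob} gives faster rates under Cramér's condition. Bonis \cite{Bon24} points out that the rate for discrete non-lattice laws is not understood. For the Kolmogorov distance, Hall and Barbour \cite{HB} proved a lower bound by truncated moments, of which the quantity $\delta$ below is the infinitely divisible analogue. For two Lévy laws with Gaussian components, Autran \cite{Aut} recently linearised $\Wi_1$, with an error that is quadratic in a weak distance between the triplets. This error may exceed the linear term.

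Theorem \ref{th:gauss} gives the exact order of the distance to a Gaussian law for all triplets, all $t>0$ and all $p\ge1$. In the case of bounded jumps it reads as follows.

\begin{result*}
Let $X_t$ have mean $0$, variance $s^2$, distribution function $F$ and characteristic function $\varphi$, and let the jumps be bounded by $s$. Then, with constants depending only on $p$,
\[\Wi_p\big(X_t,\No(0,s^2)\big)\asymp\frac{t|\int x^3\nu(dx)|}{s^2}+\frac{t\int x^4\nu(dx)}{s^3}+s\Lambda_p\asymp s^{1-\frac1p}\|F-\Phi(\cdot/s)\|_{p},\]
where $\Lambda_p$ is the $L^p$ norm of the high-frequency part of $F(s\,\cdot)$. In particular
\[\Wi_2\big(X_t,\No(0,s^2)\big)^2\asymp s\int_\R\big|\varphi(u)-e^{-s^2u^2/2}\big|^2\frac{du}{u^2}.\]
\end{result*}

The term $\Lambda_p$ covers lattice, almost lattice and smooth Lévy measures at once. Theorems \ref{th:two} and \ref{th:lin} treat two processes.

\begin{result*}
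Let $X^1,X^2$ have jumps bounded by $\eps\le1$, and let the larger of the variances of $X^1_t,X^2_t$ be $1$. Denote by $\Delta_k$ the difference of their $k$-th cumulants and by $L_1,L_2$ their high-frequency terms. For all $p\ge1$ and $N\ge2$,
\[\Wi_p(X^1_t,X^2_t)+L_1\wedge L_2+\eps^{N-1}\asymp\sum_{k=1}^N|\Delta_k|+L_1+L_2+\eps^{N-1}.\]
If both Gaussian components are bounded from below, no additive term is needed. As the distance tends to $0$, uniformly in the triplets,
\[\Wi_p(X^1_t,X^2_t)=(1+o(1))A_p=\Big(\sum_{k\ge1}\frac{|\Delta_k|}{\sqrt{k!}}\Big)^{1+o(1)},\]
where $A_p$ is an explicit norm of the difference of the two triplets.
\end{result*}

The main difficulty is that $\Wi_p$, for $p>1$, gives a large weight to the tails, where the arithmetic oscillations of $F$ could be stronger than in the centre. We use Cramér's exponential tilting, with one new observation. Up to a negligible remainder, tilting an infinitely divisible law with small jumps amounts to convolving it with a signed measure of bounded total variation. Estimates in the centre therefore transfer to the tails.

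All results are one-dimensional. We do not obtain the exact order for every pair of processes. If neither is Gaussian and the jumps are large, we only prove an upper bound (Corollary \ref{cor:general}). Without Gaussian components, Theorem \ref{th:two} leaves the distance undetermined below the level $L_1\wedge L_2+\eps^{N-1}$; see Remark \ref{rem:poisson}.

Section 2 expresses $\Wi_p$ through distribution functions and introduces the functionals of the triplet. Section 3 deals with Gaussian approximation, and Section 4 with two Lévy processes. Section 5 compares $\Wi_p$ with the Toscani-Fourier lower bound used in \cite{MR}.

\section{Preliminaries}

Throughout, $p\in[1,\infty)$ is fixed and all laws have a finite $p$-th moment. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $p$, and on the parameters $N$ and $\varsigma$ where these occur. We write $Z$ for a standard Gaussian variable, $g$ for its density, $\Phi$ for its distribution function and $\bar\Phi=1-\Phi$. The Fourier transform is $\hat f(u)=\int e^{iuy}f(y)dy$.

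\subsection{The Wasserstein distances}

On the line, $\Wi_p$ is the $L^p(0,1)$ distance between quantile functions, and $\Wi_1$ is the $L^1$ distance between distribution functions; see \cite{BL}. The distance $\Wi_p$ increases with $p$ and does not increase when a common independent variable is added. Its $p$-th power is convex under mixtures. Characteristic functions satisfy $|\varphi_1(u)-\varphi_2(u)|\le|u|\Wi_1$.

For $y\in\R$, $a\ge0$ and a function $H$, put
\[\omega(y,a)=a\left(\frac{\log(1+a/\bar\Phi(|y|))}{1+|y|}\right)^{p-1},\qquad \Omega(H)=\Big(\int_\R\omega(y,|H(y)|)\,dy\Big)^{1/p}.\]
The function $\omega$ increases in $a$, and $\omega(y,Ca)\le C^p\omega(y,a)$ for $C\ge1$. Hence $\Omega(H+H')\lesssim\Omega(H)+\Omega(H')$. Since $(1+|y|)\bar\Phi(|y|)\asymp g(y)$ and the logarithm is concave,
\begin{equation}\label{eq:omega}
\omega(y,a)\lesssim a^pg(y)^{1-p},\qquad\text{and}\qquad a^p\lesssim\omega(y,a)\lesssim a(1+|y|)^{p-1}\ \text{ if }a\lesssim1.
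\end{equation}

\begin{lemma}\label{lem:cdf}
Let $F$ and $\Pi$ be distribution functions, and let $\Pi$ have a density between $g/2$ and $2g$. Then $\Wi_p(F,\Pi)\asymp\Omega(F-\Pi)\gtrsim\|F-\Pi\|_p$.
\end{lemma}

\begin{proof}
Write $|x-z|^p$ as the integral of $p|y-z|^{p-1}$ over the $y$ between $z$ and $x$. The quantile formula and Fubini's theorem give
\[\Wi_p(F,\Pi)^p=\int c(y)dy,\qquad c(y)=p\Big|\int_{\Pi(y)}^{F(y)}|y-\Pi^{-1}(u)|^{p-1}du\Big|.\]
We show that $c(y)\asymp\omega(y,a)$, where $a=|F(y)-\Pi(y)|$. By symmetry let $y\ge0$. Put $\bar\Pi=1-\Pi$. The hazard rate $\Pi'/\bar\Pi$ at $z$ is $\lesssim1+z_+$ everywhere, and $\gtrsim1+z_+$ for $z\ge-1$.

Suppose $F(y)\le\Pi(y)$. For $0\le w<a$ let $z\le y$ solve $\bar\Pi(z)=\bar\Pi(y)+w$. Integrating the hazard rate over $[z,y]$ gives
\[y-z\gtrsim\frac{\log(1+w/\bar\Phi(y))}{1+y},\]
and the reverse inequality if $z\ge-1$. Integration in $w$ yields $c(y)\gtrsim\omega(y,a)$, and also the reverse inequality if $F(y)\ge\Pi(-1)$. If $F(y)<\Pi(-1)$, then $a\ge1/6$, so $c(y)\lesssim(1+y)^{p-1}\asymp\omega(y,a)$.

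Suppose $F(y)>\Pi(y)$. Then $a\le2\bar\Phi(y)$ and $\omega(y,a)\asymp a^pg(y)^{1-p}$. If $\bar\Pi(z)=\bar\Pi(y)-w$, then
\[\frac{w}{2g(y)}\le z-y\lesssim\frac{-\log(1-w/\bar\Pi(y))}{1+y}.\]
Integration over $0\le w<a$ gives $c(y)\asymp a^pg(y)^{1-p}$. The last assertion of the lemma follows from \eqref{eq:omega}.
\end{proof}

\subsection{Lévy processes}

An infinitely divisible variable $Y$ has triplet $(b,\sigma^2,\nu)$ if
\[\varphi(u)=\E e^{iuY}=\exp\Big(ibu-\frac{\sigma^2u^2}2+\int(e^{iux}-1-iux\I_{|x|\le1})\nu(dx)\Big).\]
The marginal $X_t$ of a Lévy process with characteristics $(b,\sigma^2,\nu)$ has triplet $(tb,t\sigma^2,t\nu)$. We call $Y$ \emph{normalised} if
\[v:=\sigma^2+\int(x^2\wedge1)\nu(dx)\le1.\]
Fix a smooth even function $\chi$ with $\I_{[-1,1]}\le\chi\le\I_{[-2,2]}$, and define $V_h$ by $\hat V_h(u)=\chi(hu)$. The norm $\|V_h\|_1$ does not depend on $h$.

\begin{definition}
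Let $Y$ be normalised, with distribution function $F$. Put
\begin{align*}
h^2&=\int(x^4\wedge1)\nu(dx),&\delta&=|b|+(1-v)+\Big|\int_{|x|\le1}x^3\nu(dx)\Big|+h^2,\\
U(y)&=\int_{|x|>1}\bar\Phi(|y|-|x|)\nu(dx),&\Theta_p&=\Omega(U),\\
G&=F-F*V_h,&\Lambda_p&=\|G\|_p,
\end{align*}
with $\Lambda_p=0$ if $h=0$. Finally, $D_p(Y)=\delta+\Theta_p+\Lambda_p$.
\end{definition}

The Fourier transform of $G$ is $-(1-\chi(hu))\varphi(u)/(iu)$. Thus $G$ retains only the frequencies $|u|\ge1/h$, and $\Lambda_2$ is an integral of $|\varphi|^2$. Moreover $\Lambda_p\lesssim1$. Indeed $h\le1$, and $G$ is the convolution of the law of $Y$ with $\ell(\cdot/h)$, for a fixed bounded and rapidly decreasing function $\ell$.

We decompose $Y=Y^S+Y^B$ into independent parts. Here $Y^B$ is compound Poisson with Lévy measure $\nu\I_{|x|>1}$, whose mass is denoted by $\lambda\le h^2$. The variables $Y$ and $Y^S$ have the same $\delta$, and all moments of $Y^S-b$ are bounded uniformly.

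\section{Gaussian approximation of Lévy processes}

\subsection{Small jumps}\label{sec:small}

In this subsection $Y$ is normalised, its jumps are bounded by $1$, and $0<\delta\le4$. Write
\[K(\zeta)=\log\E e^{\zeta Y}=\zeta^2/2+r(\zeta),\qquad\zeta\in\mathbb C,\]
where $K$ is given by the Lévy-Khintchine formula. By Taylor's formula,
\begin{equation}\label{eq:r}
|r(\zeta)|\le\delta|\zeta|(1+|\zeta|)^3e^{|\Re\zeta|}.
\end{equation}
Fix $N\ge1$, and put $e_N(z)=\sum_{j<N}z^j/j!$ and $\Psi(\zeta)=e^{\zeta^2/2}e_N(r(\zeta))$. Let $F_N$ be the distribution function of the signed density with Laplace transform $\Psi$. In particular $F_1=\Phi$; larger $N$ will be needed in Section 4. Inversion along the line $\Re\zeta=y$ gives, with $\zeta=y+iZ$,
\begin{equation}\label{eq:FN}
F_N'(y)=g(y)\,\E\, e_N(r(\zeta)),\qquad F_N(y)-\Phi(y)=-g(y)\,\E\,\frac{e_N(r(\zeta))-1}{\zeta}.
\end{equation}
Consequently
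\begin{equation}\label{eq:FNb}
|F_N'(y)-g(y)|+|F_N(y)-\Phi(y)|\lesssim g(y)\sum_{j=1}^{N-1}\big(\delta e^{2|y|}\big)^j.
\end{equation}
The next proposition is the main tool of the paper.

\begin{proposition}\label{prop:tilt}
The function $H=F-F_N$ satisfies
\begin{equation}\label{eq:tail}
\int e^{|y|}\omega(y,|H(y)|)\,dy\lesssim(\|H\|_p+\delta^N)^p.
\end{equation}
There is $R=R(p,N)$ such that $\Omega(H)\lesssim\|H\|_{L^p[-R,R]}+\delta^N$.
\end{proposition}

\begin{proof}
Put $\theta_0=6+\frac12\log(4/\delta)$, and let $1\le\theta\le\theta_0$ and $\zeta=\theta+iu$. By \eqref{eq:r}, $|r(\theta)|\lesssim1$.

\emph{Step 1: tilting as a convolution.} The tilted law has characteristic function $\varphi_\theta(u)=e^{K(\zeta)-K(\theta)}$. Define
\begin{align*}
\alpha(u)&=\exp\Big(i\sigma^2\theta u+\int_{x>0}(e^{iux}-1)(e^{\theta x}-1)\nu(dx)\Big),\\
\beta(u)&=\exp\Big(\int_{x<0}(e^{iux}-1)(1-e^{\theta x})\nu(dx)\Big).
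\end{align*}
Both are characteristic functions, and $\varphi_\theta\beta=\varphi\alpha$. Put $q=1-|\beta|^2\in[0,1)$ and $\mathsf m=\alpha\bar\beta\sum_{j<4N}q^j$. Then $\mathsf m$ is the Fourier transform of a signed measure of total variation at most $2^{4N}$, and
\begin{equation}\label{eq:key}
\varphi_\theta=\mathsf m\varphi+q^{4N}\varphi_\theta.
\end{equation}
Let $\psi(u)=\int(1-\cos ux)\nu(dx)\le u^2/2$. Hölder's inequality gives
\[q\le2\theta\int|x|(1-\cos ux)\nu(dx)\le2\theta(2\delta)^{1/4}\psi^{3/4}.\]
Also $|\varphi_\theta|\le\exp(-e^{-\theta}\psi)$. Therefore
\begin{equation}\label{eq:q}
q^{4N}\lesssim(\theta^4u^6\delta)^N,\qquad q^{4N}|\varphi_\theta|\lesssim(\theta^4e^{3\theta}\delta)^N.
\end{equation}

\emph{Step 2: a local estimate.} The Fourier transform of $e^{\theta y}H(y)$ is $-(e^{K(\zeta)}-\Psi(\zeta))/\zeta$, and $\varphi(u)-\Psi(iu)=-iu\hat H(u)$. By \eqref{eq:key}, this transform equals
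\begin{equation}\label{eq:split}
e^{K(\theta)}\mathsf m(u)\frac{iu}{\zeta}\hat H(u)-\frac{B_1(u)+B_2(u)}\zeta,
\end{equation}
where $B_1=e^{K(\theta)}q^{4N}\varphi_\theta$ and
\begin{align*}
B_2&=e^{K(\theta)}\mathsf m(u)\Psi(iu)-\Psi(\zeta)\\
&=e^{\zeta^2/2}\Big[(1-q^{4N})e^{r(\zeta)-r(iu)}e_N(r(iu))-e_N(r(\zeta))\Big].
\end{align*}
Let $\xi=|r(\zeta)|+|r(iu)|$. If $\xi\le1$, the bracket is $O(\xi^N+q^{4N})$. If $\xi>1$, it is $O(\xi^N)$, because
\[\big|(1-q^{4N})e^{r(\zeta)-r(iu)}\big|=e^{r(\theta)}|\mathsf m(u)|\lesssim1.\]
Since $|e^{\zeta^2/2}|=e^{(\theta^2-u^2)/2}$, the bounds \eqref{eq:r} and \eqref{eq:q} give, uniformly in $u$,
\[|B_1|+|B_2|\lesssim e^{\theta^2/2+4N\theta}\delta^N.\]
By the Hausdorff-Young inequality, the second term of \eqref{eq:split} is the transform of a function whose norm in $L^{p\vee2}$ obeys the same bound.

The factor $iu/\zeta=1-\theta/\zeta$ is the transform of a measure of total variation $2$. So the first term of \eqref{eq:split} is the transform of a function whose $L^p$ norm is $\lesssim e^{\theta^2/2}\|H\|_p$. Restricting both functions to $[\theta,\theta+1]$, where $e^{\theta y}\ge e^{\theta^2}$, we obtain
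\begin{equation}\label{eq:local}
\|H\|_{L^p[\theta,\theta+1]}\lesssim e^{-\theta^2/2+4N\theta}(\|H\|_p+\delta^N).
\end{equation}

\emph{Step 3: summation.} By \eqref{eq:omega} and \eqref{eq:local}, the interval $[\theta,\theta+1]$ contributes $\lesssim e^{-\theta^2/2+C\theta}(\|H\|_p+\delta^N)^p$ to \eqref{eq:tail}. This is summable over the integers $\theta\in[1,\theta_0]$. The interval $[0,1]$ contributes $\lesssim\|H\|_p^p$.

For $y\ge\theta_0$, Chernoff's bound with parameter $\theta_0$ and \eqref{eq:FNb} give $|H(y)|\lesssim e^{-\theta_0y/3}$. By \eqref{eq:omega}, this half-line contributes $\lesssim e^{-\theta_0^2/12}\lesssim\delta^{Np}$. Negative $y$ are treated by passing to $-Y$. This proves \eqref{eq:tail}.

Finally, \eqref{eq:omega} and \eqref{eq:tail} imply
\[\|H\|_p^p\le\|H\|_{L^p[-R,R]}^p+Ce^{-R}(\|H\|_p+\delta^N)^p.\]
For large $R$ the multiple of $\|H\|_p^p$ on the right is absorbed. A second use of \eqref{eq:tail} completes the proof.
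\end{proof}

\begin{proposition}\label{prop:high}
Let $\delta\le1/6$. Let $h>0$ be any number with $\int x^4\nu(dx)\le h^2\le\delta$, and put $G=F-F*V_h$. Then
\[\Omega(F-F_N)+\delta^N\asymp\|G\|_p+\delta^N\asymp\|G\|_{L^p[-R,R]}+\delta^N.\]
\end{proposition}

\begin{proof}
Put $H=F-F_N$ and $G_N=F_N-F_N*V_h$, so that $H=G+H*V_h-G_N$. The function $\hat G_N$ vanishes for $|u|\le1/h$, and both it and its derivative are $O(e^{-u^2/4})$. Hence
\begin{equation}\label{eq:GN}
\|G_N\|_1+\|G_N\|_\infty\lesssim h^{2N}\le\delta^N.
\end{equation}
It follows that $\|G\|_p\lesssim\|H\|_p+\delta^N\lesssim\Omega(H)+\delta^N$.

For $|u|\le2/h$ we have $-\log|\varphi(u)|\ge vu^2/2-h^2u^4/24\ge u^2/4$. Therefore
\[|\varphi(u)-\Psi(iu)|\le|r(iu)|^Ne^{-u^2/4},\qquad |u|\le 2/h.\]
Fourier inversion and \eqref{eq:r} give $\|H*V_h\|_\infty\lesssim\delta^N$. Thus $\|H-G\|_\infty\lesssim\delta^N$, and Proposition \ref{prop:tilt} gives $\Omega(H)\lesssim\|G\|_{L^p[-R,R]}+\delta^N$.
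\end{proof}

\subsection{Large jumps}

\begin{proposition}\label{prop:big}
Let $Y$ be normalised and independent of $Z$. Then
\[\Wi_p(Z+Y^B,Z)\lesssim\Theta_p\lesssim\Wi_p(Z+Y^B,Z)+\lambda.\]
\end{proposition}

\begin{proof}
Let $J_1,J_2,\dots$ be independent with law $(1-\lambda)\delta_0+\nu\I_{|x|>1}$. The distribution function of $Z+J_1$ differs from $\Phi$ by
\[\int_{|x|>1}(\Phi(y-x)-\Phi(y))\nu(dx),\]
which is at most $U(y)$ in absolute value. Lemma \ref{lem:cdf} gives $\Wi_p(Z+J_1,Z)\lesssim\Theta_p$. By the triangle inequality, $\Wi_p(Z+J_1+\dots+J_n,Z)\lesssim n\Theta_p$. The variable $Y^B$ is such a sum with a Poisson number of terms of mean $1$. Convexity of $\Wi_p^p$ proves the first inequality.

Let $H$ be the distribution function of $Z+Y^B$ minus $\Phi$. Keeping only the events of no jump and of one positive jump, we get for $y\ge0$
\[\bar\Phi(y)+|H(y)|\ge e^{-\lambda}\Big(\bar\Phi(y)+\int_{x>1}\bar\Phi(y-x)\nu(dx)\Big).\]
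Together with the same bound for the left tail, this gives
\[U(y)\lesssim|H(y)|+|H(-y)|+\lambda\bar\Phi(|y|)\quad\text{for almost all }y.\]
Since $\Omega(\lambda\bar\Phi(|\cdot|))\lesssim\lambda$ by \eqref{eq:omega}, Lemma \ref{lem:cdf} concludes the proof.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{lem:low}
For normalised $Y$ and $0<\tau\le1$,
\[|b|+|v-\tau^2|+\Big|\int_{|x|\le1}x^3\nu(dx)\Big|+h^2\lesssim w:=\Wi_1(Y,\tau Z).\]
\end{lemma}

\begin{proof}
Suppose first that $w>1/30$. The last three terms are at most $1$. By Chebyshev's inequality, $\p(|Y-b|\le2)\ge3/(4e)$. Hence $|b|\lesssim1+\E|Y|\lesssim w$.

Let now $w\le1/30$, and put $\rho(u)=\log\varphi(u)+\tau^2u^2/2$, with the continuous logarithm. For $|u|\le2$ we have $|e^{\rho(u)}-1|\le2e^2w\le1/2$, and so $|\rho(u)|\lesssim w$. Integrating the identity
\[\Re\big(\rho(2u)-4\rho(u)\big)=2\int(1-\cos ux)^2\nu(dx)\]
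over $u\in[0,1]$ gives $h^2\lesssim w$. Finally, for $|u|\le2$,
\[\rho(u)=ibu-\frac{v-\tau^2}2u^2-\frac{iu^3}6\int_{|x|\le1}x^3\nu(dx)+O(h^2).\]
The polynomial on the right is $O(w)$ on $[-2,2]$, and hence so are its coefficients.
\end{proof}

\subsection{First main result}

\begin{theorem}\label{th:gauss}
Let $X$ be a Lévy process with characteristics $(b,\sigma^2,\nu)$, and let $t>0$, $m\in\R$ and $\tau>0$. Let $s$ be the smallest number in $[\tau,\infty)$ with
\[t\sigma^2+t\int(x^2\wedge s^2)\nu(dx)\le s^2.\]
Then $Y=(X_t-m)/s$ is normalised and, with constants depending only on $p$,
\[\Wi_p\big(X_t,\No(m,\tau^2)\big)\asymp s-\tau+sD_p(Y).\]
\end{theorem}

\begin{proof}
By scaling and translation let $m=0$ and $s=1$. Either $\tau=1$, or $v=1$ by the minimality of $s$. In both cases Lemma \ref{lem:low} gives $1-\tau\lesssim\Wi_p(Y,\tau Z)$. Also $|\Wi_p(Y,\tau Z)-\Wi_p(Y,Z)|\lesssim1-\tau$. It therefore suffices to show that $W:=\Wi_p(Y,Z)\asymp D_p(Y)$.

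We first claim that
\begin{equation}\label{eq:S}
\Wi_p(Y^S,Z)\lesssim\delta+\Lambda_p.
\end{equation}
This is clear if $h=0$, since $Y$ is then Gaussian or constant. It is also clear if $\delta>1/6$, since $\Wi_p(Y^S,Z)\lesssim1+|b|$. Otherwise let $F^S$ be the distribution function of $Y^S$, and put $G^S=F^S-F^S*V_h$. Then $G$ is the convolution of $G^S$ with the law of $Y^B$. This law has the convolution inverse $e^\lambda\exp_*(-\nu\I_{|x|>1})$, of total variation at most $e^2$. Hence $\|G^S\|_p\asymp\Lambda_p$. Lemma \ref{lem:cdf} and Proposition \ref{prop:high}, applied to $Y^S$ with $N=1$, prove \eqref{eq:S}.

The upper bound follows from \eqref{eq:S} and Proposition \ref{prop:big}, because
\[W\le\Wi_p(Y^S,Z)+\Wi_p(Z+Y^B,Z).\]

For the lower bound, $\delta\lesssim W$ by Lemma \ref{lem:low}. As in \eqref{eq:GN}, $\|\Phi-\Phi*V_h\|_p\lesssim h^2$. So Lemma \ref{lem:cdf} gives $\Lambda_p\lesssim\|F-\Phi\|_p+h^2\lesssim W$. Finally, by Proposition \ref{prop:big} and \eqref{eq:S},
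\[\Theta_p\lesssim h^2+\Wi_p(Z+Y^B,Z)\le h^2+\Wi_p(Y^S,Z)+W\lesssim W.\qedhere\]
\end{proof}

\begin{corollary}\label{cor:Lp}
If $Y$ is infinitely divisible with mean $0$, variance $1$ and jumps bounded by $1$, then
\[\Wi_p(Y,Z)\asymp\Big|\int x^3\nu(dx)\Big|+\int x^4\nu(dx)+\Lambda_p\asymp\|F-\Phi\|_p.\]
\end{corollary}

\begin{proof}
The first relation is Theorem \ref{th:gauss}. Put $H=F-\Phi$. Lemma \ref{lem:low} gives $\delta\lesssim\|H\|_1$. Then \eqref{eq:tail}, with $p=N=1$, gives $\int e^{|y|}|H(y)|dy\lesssim\|H\|_1$. So half of $\|H\|_1$ is carried by a fixed interval, and $\delta\lesssim\|H\|_1\lesssim\|H\|_p$. Now apply Lemma \ref{lem:cdf} and \eqref{eq:tail}.
\end{proof}

Scaling and Plancherel's identity give the first result of the introduction.

\begin{remark}\label{rem:HY}
Let $\delta\le1/6$, $h>0$ and $q=\min(2,p/(p-1))$. Then
\[\Lambda_p\lesssim\delta+\|\varphi(u)/u\|_{L^q(|u|\ge1/h)},\]
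and $\delta$ can be replaced by $\delta^N$ if the jumps are bounded by $1$. For $p\ge2$ this is the Hausdorff-Young inequality. For $p<2$, Proposition \ref{prop:high} bounds $\|G^S\|_p$ by its norm on $[-R,R]$, and hence by $\|G^S\|_2\asymp\Lambda_2$, up to the stated error.
\end{remark}

The following examples show each of the three terms of $D_p$ at work. Their constants may also depend on the fixed parameters.

\begin{example}
Let $X$ be centred and pure jump, with Lévy density $c_\pm|x|^{-1-\alpha}$ on $0<\pm x\le\eps$, where $0<\alpha<2$ and $c_++c_-=1$. Let $n=t\eps^{-\alpha}$ be large. Then $s^2\asymp n\eps^2$, $h^2\asymp1/n$, and $|\varphi(u)|\le e^{-cn}$ for $|u|\ge1/h$. By Remark \ref{rem:HY}, $\Lambda_p\lesssim\delta$. So for every $p\ge1$
\[\Wi_p\big(X_t,\No(0,s^2)\big)\asymp|c_+-c_-|\,\eps+\eps^{1+\alpha/2}t^{-1/2}.\]
Theorem \ref{th:MR} thus gives the right order only for asymmetric jumps.
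\end{example}

\begin{example}
Let $X_1$ have characteristic function $e^{-|u|^\alpha/2}$, and let $\eta=2-\alpha\downarrow0$. The Lévy density is $\frac\eta2(1+O(\eta))|x|^{-1-\alpha}$. With $m=0$ and $\tau=1$ we get $s-1=O(\eta)$, $\delta\asymp\eta$, $\Lambda_p\lesssim\eta$ and $U(y)\asymp\eta(1+|y|)^{-\alpha}$. Hence $\Wi_1(X_1,Z)\asymp\eta$.

Let $1<p<2$ and $y_0=\sqrt{\log(1/\eta)}$. The logarithm in $\omega(y,U(y))$ is $O(\eta^{1/3})$ for $|y|\le y_0$. It is always $O(1+y^2)$, and it is $\asymp y^2$ for $|y|\ge2y_0$. So $\Theta_p^p\asymp\eta y_0^{p-2}$, and
\[\Wi_p(X_1,Z)\asymp\eta^{1/p}\big(\log(1/\eta)\big)^{1/2-1/p}.\]
\end{example}

\begin{example}
Let $X$ be the compound Poisson process with $\nu=\delta_1+\delta_{-1}+\delta_a+\delta_{-a}$. Write $\|\cdot\|$ for the distance to the integers. For $|u-2\pi k|\le\pi$,
\[-\log\E e^{iuX_t}\asymp t\big((u-2\pi k)^2+\|ka\|^2\big).\]
The formula for $\Wi_2$ gives, for large $t$,
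\[\Wi_2\big(X_t,\No(0,s^2)\big)^2\asymp\frac1t+\sum_{k\ge1}\frac{e^{-ct\|ka\|^2}}{k^2},\]
with different values of $c$ in the upper and the lower bound. The rate is governed by the Diophantine properties of $a$, as it is for the Kolmogorov distance in \cite{BobD}.
\end{example}

\section{Wasserstein distances between two Lévy processes}

Let $X^1,X^2$ be Lévy processes with jumps bounded by $\eps$, and fix $t>0$. The variance of $X^j_t$ is $s_j^2$, and its $k$-th cumulant is $t\int x^k\nu_j(dx)$ for $k\ge3$. We assume that $\eps\le s:=s_1\vee s_2$ and, by scaling, that $s=1$.

Let $\Delta_k$ be the $k$-th cumulant of $X^1_t$ minus that of $X^2_t$. Then $|\Delta_k|\le2\eps^{k-2}$ for $k\ge2$. Put
\[\Delta(\zeta)=\sum_{k\ge1}\Delta_k\frac{\zeta^k}{k!},\qquad M(\varrho)=\sum_{k\ge1}\frac{\varrho^k|\Delta_k|}{\sqrt{k!}},\qquad\epsilon_n=\eps^{n-1}n^{-n/2}.\]
For $\varrho\ge1$ and $n\ge2$, with $C=C(\varrho)$,
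\begin{equation}\label{eq:tails}
\sum_{k>n}\frac{n^{k/2}|\Delta_k|}{k!}+\sum_{k>n}\frac{\varrho^k|\Delta_k|}{\sqrt{k!}}\le C^n\epsilon_n.
\end{equation}
Finally, let $Y^j=(X^j_t-\E X^j_t)/s_j$ and $L_j=s_j\Lambda_p(Y^j)$, with $L_j=0$ if $s_j=0$.

\subsection{A lower bound by cumulants}

\begin{lemma}\label{lem:cum}
Let $w=\Wi_1(X^1_t,X^2_t)$. There is an absolute constant $C$ such that $M(1)\le C^n(w+\epsilon_n)$ for all $n\ge2$. The same holds for any $w$ such that $|\Delta(iu)|\le|u|e^{u^2/2}w$ on $\R$.
\end{lemma}

\begin{proof}
In both cases $|\Delta_1|\le w$, so $M(1)\le w+C$. We may thus assume that $e^nw\le1/2$. The characteristic function of $X^2_t$ has modulus at least $e^{-u^2/2}$. In the first case this gives $|e^{\Delta(iu)}-1|\le|u|e^{u^2/2}w$. In both cases, therefore, $|\Delta(iu)|\le2e^nw$ for $|u|\le\sqrt n$.

By \eqref{eq:tails}, the polynomial $\sum_{k\le n}\Delta_k(i\sqrt n\,x)^k/k!$ is bounded by $C^n(w+\epsilon_n)$ on $[-1,1]$. The coefficients of a polynomial of degree $n$ are at most $(1+\sqrt2)^n$ times its maximum on $[-1,1]$. Since $k!\le n^k$ for $k\le n$, we get, with a larger $C$,
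\[\frac{|\Delta_k|}{\sqrt{k!}}\le\frac{n^{k/2}|\Delta_k|}{k!}\le C^n(w+\epsilon_n),\qquad k\le n.\]
Sum over $k\le n$, and use \eqref{eq:tails} for $k>n$.
\end{proof}

\subsection{Second main result}

\begin{theorem}\label{th:two}
For every $N\ge2$,
\[\Wi_p(X^1_t,X^2_t)+L_1\wedge L_2+\eps^{N-1}\asymp\sum_{k=1}^N|\Delta_k|+L_1+L_2+\eps^{N-1}.\]
\end{theorem}

No smoothness is assumed. If one of the processes has $L_j\lesssim\eps^{N-1}$, which Remark \ref{rem:HY} allows one to check, the distance is determined up to an error $\eps^{N-1}$. The other process may be arbitrary.

\begin{proof}
Put $W=\Wi_p(X^1_t,X^2_t)$ and $S=\sum_{k\le N}|\Delta_k|+\eps^{N-1}$. Lemma \ref{lem:cum} gives
\begin{equation}\label{eq:SW}
S\lesssim W+\eps^{N-1}.
\end{equation}
We always have $W+L_1+L_2\lesssim1+|\Delta_1|$. If $\eps$ exceeds a constant $\eps_0(p,N)$, or if $s_1\wedge s_2\le1/2$, then $S\gtrsim1+|\Delta_1|$ and the theorem follows.

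In the remaining case the $Y^j$ have jumps bounded by $2\eps$, so their values of $\delta$ are $O(\eps)$. Moreover $|W-\Wi_p(Y^1,Y^2)|\lesssim S$, and the cumulants of $Y^1$ and $Y^2$ of order at most $N$ differ by $O(S)$.

Let $r_j$ and $F^j_N$ be associated with $Y^j$ as in Section \ref{sec:small}. Put $y_0=\frac18\log(1/\eps)$ and
\[\Pi_j=\Phi+\chi(\cdot/y_0)\,(F_N^j-\Phi).\]
By \eqref{eq:FNb}, $\Pi_j'=g\,(1+O(\sqrt\eps))$. For small $\eps_0$, therefore, $\Pi_j$ is a distribution function to which Lemma \ref{lem:cdf} applies. By \eqref{eq:omega} and \eqref{eq:FNb},
\[\Omega(F^j_N-\Pi_j)^p\lesssim\int_{|y|>y_0}e^{2Np|y|}g(y)dy\lesssim\eps^{Np}.\]
Lemma \ref{lem:cdf} and Proposition \ref{prop:high} now give
\begin{equation}\label{eq:Pi}
\Wi_p(Y^j,\Pi_j)+\eps^N\asymp L_j+\eps^N.
\end{equation}
If $Y^j$ is Gaussian, then $\Pi_j=\Phi$ and \eqref{eq:Pi} is trivial.

Taylor's formula of order $N$ gives $|r_1(\zeta)-r_2(\zeta)|\lesssim S|\zeta|(1+|\zeta|)^Ne^{|\Re\zeta|}$. By \eqref{eq:FN} and \eqref{eq:r}, it follows that $|\Pi_1(y)-\Pi_2(y)|\lesssim S\,g(y)e^{C|y|}$. Hence $\Wi_p(\Pi_1,\Pi_2)\lesssim S$ by Lemma \ref{lem:cdf} and \eqref{eq:omega}. The triangle inequality and \eqref{eq:Pi} yield
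\[W\lesssim S+L_1+L_2,\qquad L_1\vee L_2\lesssim W+L_1\wedge L_2+S.\]
Together with \eqref{eq:SW}, this proves the theorem.
\end{proof}

\begin{remark}\label{rem:poisson}
When both laws live on the same lattice, the distance is not linear in the characteristics. Take Poisson laws with means $\mu$ and $\mu+\eta$, where $0<\eta\le1$. All their cumulants differ by $\eta$, and their distribution functions differ by at most $\eta$ in every $L^p$. But both laws are integer valued, so $\Wi_p^p\ge\Wi_1=\eta$. Thus, for $p>1$, no bound that is linear in these differences can hold for all pairs.
\end{remark}

For arbitrary jumps we obtain the following sharpening of the main Wasserstein bound of \cite{MR}.

\begin{corollary}\label{cor:general}
Let $X^1,X^2$ be any Lévy processes and let $\eps>0$. Let $X^{j,B}$ be the sum of the jumps of $X^j$ larger than $\eps$ in absolute value. Define $s_j,s,\Delta_k,Y^j,L_j$ from $X^j-X^{j,B}$, without rescaling. Then
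\[\Wi_p(X^1_t,X^2_t)\le C\mathcal E+\Wi_p(X^{1,B}_t,X^{2,B}_t)\]
holds with $\mathcal E=|\Delta_1|+|s_1-s_2|+\sum_js_jD_p(Y^j)$. If $\eps\le s$, it also holds, for every $N\ge2$, with
\[\mathcal E=\sum_{k=1}^N\frac{|\Delta_k|}{s^{k-1}}+L_1+L_2+s\Big(\frac\eps s\Big)^{N-1}.\]
\end{corollary}

\begin{proof}
The distance $\Wi_p$ is subadditive under convolution. Apply Theorem \ref{th:gauss} to each $X^j-X^{j,B}$, or Theorem \ref{th:two} to the pair. A term with $s_j=0$ is omitted.
\end{proof}

By Theorem \ref{th:gauss}, $s_jD_p(Y^j)$ is the true order of the error of the Gaussian approximation. For $p\le2$ it is therefore at most a constant times the error term taken from Theorem \ref{th:MR}. The second choice of $\mathcal E$ also exploits cancellation between the two Lévy measures.

\subsection{Processes with Gaussian components}

We return to bounded jumps and $s=1$, and assume that $t\sigma_j^2\ge\varsigma^2>0$ for $j=1,2$. Let $F$ and $f$ now denote the distribution function and the density of $X^2_t$. Put $\mathcal D=\Delta(-\partial_y)$, so that
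\begin{align*}
\mathcal DF(y)={}&-\Delta_1f(y)+\frac t2(\sigma_1^2-\sigma_2^2)f'(y)\\
&+t\int\big(F(y-x)-F(y)+xf(y)\big)(\nu_1-\nu_2)(dx).
\end{align*}
Define
\[A_p=\Big(\int|\mathcal DF|^pf^{1-p}\,dy\Big)^{1/p}.\]
For fixed $X^2$, this is a norm of the difference of the triplets. If $X^2_t$ is standard Gaussian, then $A_2^2=\sum_k\Delta_k^2/(k\cdot k!)$.

\begin{theorem}\label{th:lin}
Let $M=M(1)>0$, and let $n$ be the least integer $n\ge2$ with $\epsilon_n\le M$. There is $C=C(p,\varsigma)$ such that $W=\Wi_p(X^1_t,X^2_t)$ satisfies
\[W\asymp A_p,\qquad|W-A_p|\le C^nM^2,\qquad C^{-n}M\le W\le C^nM.\]
In particular, $W/A_p\to1$ and $\log W/\log M\to1$ as $W\to0$, uniformly in the triplets.
\end{theorem}

The proof interpolates the exponents, as in \cite{HPS,Aut}, and uses Hermite polynomials, as in \cite{Bon20}. Lemma \ref{lem:cum} is what turns the quadratic remainder into a relative error.

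\begin{proof}
For $\vartheta\in[0,1]$ let $F_\vartheta$ and $f_\vartheta$ belong to the infinitely divisible law whose triplet is $\vartheta$ times that of $X^1_t$ plus $1-\vartheta$ times that of $X^2_t$. By Fourier inversion, $F_\vartheta(y)$ is smooth in $(\vartheta,y)$ and $\partial_\vartheta F_\vartheta=\mathcal DF_\vartheta$.

Each of these laws has $\varsigma Z$ as an independent summand. Hence $f_\vartheta^{(k)}/f_\vartheta$ is a conditional expectation of $(-\varsigma)^{-k}He_k(Z)$, where $He_k$ is the $k$-th Hermite polynomial. Put $q=3p$ and $\varrho=\sqrt{2q}/\varsigma$. Hypercontractivity gives $\|He_k(Z)\|_q\le q^{k/2}\sqrt{k!}$. Since $(j+k)!\le2^{j+k}j!\,k!$, we obtain, in the norm of $L^q(f_\vartheta\,dy)$,
\[\Big\|\frac{\mathcal DF_\vartheta}{f_\vartheta}\Big\|\le M(\varrho),\quad\Big\|\frac{\mathcal Df_\vartheta}{f_\vartheta}\Big\|\le M(\varrho),\quad\Big\|\frac{\mathcal D^2F_\vartheta}{f_\vartheta}\Big\|\le M(\varrho)^2,\quad\Big\|\frac{f'_\vartheta}{f_\vartheta}\Big\|\lesssim1.\]
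Let $Q_\vartheta=F_\vartheta^{-1}$. Differentiating $F_\vartheta(Q_\vartheta(u))=u$ twice in $\vartheta$ gives
\[\dot Q_\vartheta=-\frac{\mathcal DF_\vartheta}{f_\vartheta},\qquad\ddot Q_\vartheta=-\frac{\mathcal D^2F_\vartheta+2\dot Q_\vartheta\,\mathcal Df_\vartheta+\dot Q_\vartheta^2f_\vartheta'}{f_\vartheta},\]
with the functions of $y$ evaluated at $Q_\vartheta(u)$. Hölder's inequality yields, in $L^p(0,1)$, $\|\dot Q_\vartheta\|_p\le M(\varrho)$ and $\|\ddot Q_\vartheta\|_p\lesssim M(\varrho)^2$. Now $W=\|Q_1-Q_0\|_p$ and $A_p=\|\dot Q_0\|_p$. Therefore
\[W\vee A_p\le M(\varrho),\qquad|W-A_p|\lesssim M(\varrho)^2.\]
By \eqref{eq:tails}, $M(\varrho)\le\varrho^nM+C^n\epsilon_n\le C^nM$, with a new constant $C$. This proves the upper bounds.

For the lower bounds, Lemma \ref{lem:cum} applies with $w=\Wi_1(X^1_t,X^2_t)$. It also applies with $w=A_1=\|\mathcal DF\|_1$, since the Fourier transform of $\mathcal DF$ has modulus at least $|\Delta(iu)|e^{-u^2/2}/|u|$. Let $C_1$ be the constant of the lemma, and use the index $l=\max(2n,l_0)$, where $l_0$ is a large absolute constant. Then
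\[C_1^l\epsilon_l\le\tfrac12\eps^{l-1}l^{-l/4}\le\tfrac12\epsilon_n\le\tfrac12M.\]
Thus $M\le2C_1^lw$, and so $W\wedge A_p\ge C^{-n}M$.

As $M\to0$ we have $n=O(\log(1/M)/\log\log(1/M))$, so $C^n=M^{-o(1)}$. This gives $W/A_p\to1$ and $\log W/\log M\to1$. If $M$ is bounded from below, then $n$ is bounded and $W\asymp M\asymp A_p$. In particular $W\to0$ forces $M\to0$.
\end{proof}

\section{Comparison with the Toscani-Fourier distance}

The lower bounds of \cite{MR} use the distance $T_1=\sup_u|\varphi_1(u)-\varphi_2(u)|/|u|$, and in their examples it has the order of $\Wi_p$. One might hope to replace $\Lambda_p$ in Theorem \ref{th:gauss} by such a supremum. This is impossible, and $\Lambda_p$ really depends on $p$.

\begin{proposition}
Let $p>1$. For every integer $m\ge2$ there are $\eta>0$ and a symmetric compound Poisson variable $Y$, with variance $1$ and jumps bounded by $1$, such that
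\[T_1(Y,Z)\le2\eta,\qquad\Wi_1(Y,Z)\asymp\eta\log m,\qquad\Wi_p(Y,Z)\asymp\eta\,m^{1-1/p}.\]
\end{proposition}

\begin{proof}
Put $c_k=\log(1+\pi k)$ and $\mu=2\sum_{k\le m}c_k$. Let $\xi$ be compound Poisson with the nonnegative Lévy density $\mu+2\sum_{k\le m}c_k\cos2\pi kx$ on $[-\frac12,\frac12]$. Its characteristic function satisfies, for integers $k\ge1$,
\[\varphi_\xi(2\pi k)=e^{-\mu}(1+\pi k\,\I_{k\le m}).\]
Let $S_n$ be the difference of two independent Poisson variables of mean $n/2$, independent of $\xi$. Put $\eps=n^{-1/2}$ and $\eta=\eps e^{-\mu}$, and let $Y$ be $\eps(S_n+\xi)$ divided by its standard deviation $s=1+O(\eps^2)$. We let $n\to\infty$ with $m$ fixed, and the error terms below may depend on $m$. Note that $\delta=O(\eps^2)$.

Let $\Upsilon(x)=\frac12-(x-\lfloor x\rfloor)$, whose Fourier series is $\sum_{k\ge1}\sin(2\pi kx)/(\pi k)$. Esseen's expansion for lattice sums \cite[\S43]{GK} states that, uniformly in $y$,
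\[\p(\eps S_n\le y)=\Phi(y)+\eps g(y)\Upsilon(y/\eps)+o(\eps).\]
Averaging over $\xi$ gives, uniformly in $y$ outside a null set,
\[F(y)-\Phi(y)=\eta\,g(y)P(sy/\eps)+o(\eps),\qquad P(x)=\Upsilon(x)+\sum_{k=1}^m\sin2\pi kx.\]
By Lemma \ref{lem:cdf} and Proposition \ref{prop:tilt} with $N=1$, for large $n$ we have $\Wi_p(Y,Z)\asymp\eta\|P\|_{L^p[0,1]}$, and likewise for $\Wi_1$. The sum in $P$ is the conjugate Dirichlet kernel. Thus $\|P\|_{L^1[0,1]}\asymp\log m$ and $\|P\|_{L^p[0,1]}\asymp m^{1-1/p}$.

The characteristic function of $sY$ is $\varphi(u)=e^{-n(1-\cos\eps u)}\varphi_\xi(\eps u)$. For $|u|\le\pi/\eps$ we have $|\varphi(u)-e^{-u^2/2}|/|u|=O(\eps^2)$. For $|\eps u-2\pi k|\le\pi$ with $k\ge1$, we have $u\ge\pi k/\eps$ and, since $\varphi_\xi$ is Lipschitz, $|\varphi(u)|\le\varphi_\xi(2\pi k)+O(\eps)$. Hence $T_1(Y,Z)\le(1+1/\pi)\eta+O(\eps^2)\le2\eta$ for large $n$.
\end{proof}

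\begin{thebibliography}{99}

\bibitem{Aut} A. Autran, Second-order Wasserstein response for Lévy laws, arXiv:2610.01411 (2026).

\bibitem{Bob} S. G. Bobkov, Berry-Esseen bounds and Edgeworth expansions in the central limit theorem for transport distances, \emph{Probab. Theory Related Fields} 170 (2018), 229--262.

\bibitem{BobD} S. G. Bobkov, Central limit theorem and Diophantine approximations, arXiv:1706.09643 (2017).

\bibitem{BL} S. G. Bobkov and M. Ledoux, One-dimensional empirical measures, order statistics, and Kantorovich transport distances, \emph{Mem. Amer. Math. Soc.} 261 (2019).

\bibitem{Bon20} T. Bonis, Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem, \emph{Probab. Theory Related Fields} 178 (2020), 827--860.

\bibitem{Bon24} T. Bonis, Improved rates of convergence for the multivariate central limit theorem in Wasserstein distance, arXiv:2305.14248 (2023).

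\bibitem{FSWW} X. Fang, Z.-Y. Su, J. Wang and X. Wang, Sharp fourth-moment Wasserstein CLT bounds, arXiv:2610.35354 (2026).

\bibitem{GK} B. V. Gnedenko and A. N. Kolmogorov, \emph{Limit Distributions for Sums of Independent Random Variables}, Addison-Wesley, 1954.

\bibitem{HB} P. Hall and A. D. Barbour, Reversing the Berry-Esseen inequality, \emph{Proc. Amer. Math. Soc.} 90 (1984), 107--110.

\bibitem{HPS} C. Houdré, V. Pérez-Abreu and D. Surgailis, Interpolation, correlation identities, and inequalities for infinitely divisible variables, \emph{J. Fourier Anal. Appl.} 4 (1998), 651--668.

\bibitem{MR} E. Mariucci and M. Reiß, Wasserstein and total variation distance between marginals of Lévy processes, \emph{Electron. J. Stat.} 12 (2018), 2482--2514.

\bibitem{Rio09} E. Rio, Upper bounds for minimal distances in the central limit theorem, \emph{Ann. Inst. Henri Poincaré Probab. Stat.} 45 (2009), 802--817.

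\bibitem{Rio11} E. Rio, Asymptotic constants for minimal distance in the central limit theorem, \emph{Electron. Commun. Probab.} 16 (2011), 96--103.

\bibitem{Zai} A. Yu. Zaitsev, Estimates of transport distance in the central limit theorem, arXiv:2511.02033 (2025).

\end{thebibliography}

\end{document}
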